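\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{defi}[theor]{Definition}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\bf #1:}\ }{\hfill$\Box$\par\medskip}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\pp}{\mathbb{P}_2}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\gu}{\mathfrak{u}}
\newcommand{\SD}{\mathrm{D}_{c,u}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Th}{\Theta^{\otimes 2}}

\begin{document}
\title{A short proof of strange duality on the projective plane\\
in rank two and degree at most three}
\author{Claude}
\date{Autonomous unpublished manuscript}
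\maketitle

\noindent{\bf Abstract:} {\small Let $\rM_c$ be the moduli space of
semistable sheaves on $\pp$ of rank $2$ with $c_1=0$ and $c_2=n$, and let
$\rM_u$ be that of one-dimensional semistable sheaves of degree $d$ and
Euler characteristic $0$. Danila proved Le Potier's strange duality between
these spaces for $n\le5$ and $d=2,3$. We give a short proof, valid for all
$n$ and $d\le 3$. It reduces the computation of sections on $\rM_c$ to the
fact that a non-zero form of degree at most $3k$ cannot vanish on $k^2+3$
hyperplanes. It needs no Kodaira-type vanishing, no wall-crossing, no
computation on Hilbert schemes and no invariant theory of quivers.}

\medskip
\noindent Running head: A short proof of strange duality on the plane

\section{Introduction}

The purpose of this note is to simplify the proof of the cases of Le Potier's
strange duality established by Danila in \cite{D2}. We work over $\CC$ and
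write a class in the Grothendieck group of $\pp$ as $(r,c_1,\chi)$. Put
$c=(2,0,2-n)$, so that $c_2=n$, and $u=d\gu$ with $\gu=(0,1,0)$. The moduli
spaces $\rM_c$ and $\rM_u$ of semistable sheaves of these classes carry
determinant line bundles $\cD_u=\cD^{\otimes d}$ and $\cD_c$ respectively,
where $\cD=\cD_{\gu}$. A canonical section of $\cD_u\boxtimes\cD_c$ gives the
strange duality morphism
$$\SD:\rH^0(\rM_u,\cD_c)^*\to\rH^0(\rM_c,\cD^{\otimes d}),$$
which is $\SL(3)$-equivariant.

\medskip\noindent{\bf Conjecture} (Le Potier) {\it The map $\SD$ is bijective
whenever $\rM_c\neq\emptyset$.}

\begin{theor}\label{main}
Let $c=(2,0,2-n)$ with $\rM_c\ne\emptyset$, that is, $n=0$ or $n\ge2$. Let
$u=d\gu$ with $d=1,2$ or $3$. Then $\SD$ is an isomorphism.
\end{theor}

The main theorem of \cite{D2} is the case $n\le5$, $d=2,3$. Its proof goes
from $\rM_c$ to a Hilbert scheme by wall-crossing for coherent systems, and
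then uses the computation in \cite{D1} of the sections of symmetric powers of
tautological bundles. On $\rM_{3\gu}$ it uses a description as a blow-up, the
dualizing sheaf and Kawamata--Viehweg vanishing. The bound on $n$ has since
been removed. Abe \cite{Abe} treated $d=1,2$ through a deformation theory of
quasi-bundles. G\"ottsche and Yuan \cite{GY} treated $d=3$ through
wall-crossing for $K$-theoretic Donaldson invariants and modular forms. Yuan
\cite{Y} obtained $d\le3$ in every rank from the Derksen--Weyman theorem and
comparisons between moduli of quiver representations and moduli of sheaves of
various ranks. So the statement above is known, and our contribution is the
proof.

Section \ref{morphism} recalls the definition of $\SD$ and lists the classical
facts that we use. In Section \ref{curves} we compute $\rH^0(\rM_u,\cD_c)$
from the fact that no elliptic function has a single simple pole. Section
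\ref{inj} deduces that $\SD$ is injective. In Section \ref{upper} we bound
$h^0(\rM_c,\cD^{\otimes d})$ from above. This finishes the proof and also
recovers the following result, which is in \cite{D2} for $n\le5$, $d=2,3$.

\begin{prop}\label{rep}
Let $n\ge2$ and $E=\rH^0(\pp,\cO(1))$. As a representation of $\SL(3)$, the
space $\rH^0(\rM_c,\cD^{\otimes d})$ is $\rS^n(\rS^dE)$ for $d=1,2$, and
$\rS^n(\rS^3E)\oplus\rS^{n-2}(\rS^3E)$ for $d=3$.
\end{prop}

The upper bound is the hard part of \cite{D2}. Here is our argument for
$3\le n\le5$. A general bundle is an extension of $I_Z(1)$ by $\cO(-1)$, where
$Z$ consists of $n+1$ points. For fixed $Z$ the extensions form a space
$\PP_n$ on which $\cD$ has degree $1$, and those that are not locally free
form $n+1$ hyperplanes. A form of degree $d\le3$ is determined by its values
on these hyperplanes, where the double dual has smaller $c_2$. We descend in
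this way to $c_2=2$, where bundles correspond to smooth conics. The
discriminant of a conic has degree $3$, and this accounts for the second
summand in Proposition \ref{rep}.

Several ingredients come from earlier work. The injectivity argument,
including the product formula (\ref{product}) and the non-vanishing
(\ref{nonzero}), is Danila's; we prove it again in a shorter form. The
families of extensions go back to Serre, Hulsbergen and Barth \cite{B2}, and
were used to study $\cD$ in \cite{ELS} and \cite{D1}. Sorting sheaves by their
double dual and their singular points is the principle of the Uhlenbeck
compactification \cite{Li}. To our knowledge, the idea of approaching strange
duality by induction on $c_2$ through non-locally free sheaves is due to Abe
\cite{Abe}, and we claim no priority for it. Testing effectivity of divisors
on a covering family is a standard method; see for instance \cite{CHW}.

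\section{The strange duality morphism}\label{morphism}

\subsection{Moduli spaces and determinant bundles}

Let $V=E^*$. We use the same letter for a non-zero vector $x\in V$ and for
the point of $\pp$ that it defines. Let $C_d$ be the projective space of plane
curves of degree $d$, and put
$$R_i=\rH^0(C_d,\cO(i))=\rS^i(\rS^dV),\qquad H_x=x^d\in R_1,$$
with $R_i=0$ for $i<0$. Thus $H_x$ evaluates the equation of a curve at $x$.
Write $\rM_j$ for the moduli space of class $(2,0,2-j)$, so that
$\rM_c=\rM_n$. We use three classical facts about these moduli spaces.

\begin{itemize}
\item[(A)] The space $\rM_j$ is empty for $j<0$ and $j=1$, and $\rM_0$ is the
point $\cO^2$. For $j\ge2$ it is an integral projective variety of dimension
$4j-3$. The bundles of this class without non-zero sections are the
$\mu$-stable ones. They form a dense open subset $U_j$, over which a universal
bundle exists \'etale locally (\cite{B2}, \cite{LP2}, \cite{HL}).

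\item[(B)] A sheaf of $\rM_j$ is trivial on a general line (Grauert--M\"ulich,
see \cite{B1}). Taking the curve of jumping lines is an isomorphism from $U_2$
to the variety of smooth conics of the dual plane (\cite{B2}).

\item[(C)] The space $\rM_u$ is an integral projective variety. The schematic
support, defined by the determinant of a two-term locally free resolution,
gives a morphism $\pi:\rM_u\to C_d$. Its fibre over a smooth curve of genus
$g$ consists of the line bundles of degree $g-1$ on that curve (\cite{LP1}).
\end{itemize}

We recall Le Potier's definition of $\SD$ (see \cite[\S2]{D2} and
\cite[Ch.~8]{HL}). Let $\cF$ and $\cG$ be flat families of semistable sheaves
of classes $c$ and $u$ over a variety $T$, and let $p:T\times\pp\to T$ be the
projection. Locally on $T$, the complex $Rp_*(\cF\otimes^L\cG)$ is given by a
square matrix, in degrees $0$ and $1$. The determinant of this matrix is a
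section of $(\det Rp_*(\cF\otimes^L\cG))^{-1}$. The line bundle and its
section commute with base change and are multiplicative in exact sequences
(\cite{KM}). They are pulled back from $\cD_u\boxtimes\cD_c$ and its canonical
section $\sigma$, which is defined up to a scalar. The map $\SD$ is
contraction with $\sigma$. The pull-back of $\cD$ to $T$ is
$(\det Rp_*(\cF\otimes^L\cO_\ell(-1)))^{-1}$, for any line $\ell$.

Let $\sigma_F$ be the restriction of $\sigma$ to $\{F\}\times\rM_u$. It
vanishes at $G$ exactly when $\rH^0(F\otimes G)\ne0$. The same construction
for $F=\cO$ gives a line bundle $\Theta$ on $\rM_u$ with a section $\theta$,
and $\sigma_{\cO^2}=\theta^2$. We write $\Th(n)=\Th\otimes\pi^*\cO(n)$, and we
omit $\pi^*$ in front of elements of $R_i$.

\subsection{Modifications of a bundle}

\begin{defi}
{\rm Let $n\ge2$. Let $F$ be either a bundle in $U_j$ with $2\le j\le n$, or
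$\cO^2$, in which case $j=0$. Let $X$ be a set of $n-j$ distinct points. A
{\it modification} $F_X$ of $F$ along $X$ is the kernel of a surjection
$F\to\cO_X$. When $F=\cO^2$, we require the $n$ linear forms $\CC^2\to\CC$
defining the surjection to have distinct kernels.}
\end{defi}

The allowed surjections form a non-empty Zariski open subset of
$\mathrm{Hom}(F,\cO_X)$, and hence a connected family.

\begin{lemma}\label{modif}
Every modification $F_X$ is semistable of class $c$. We have $\cD_c=\Th(n)$
and, up to a non-zero scalar,
\begin{equation}\label{product}
\sigma_{F_X}=\sigma_F\prod_{x\in X}H_x .
\end{equation}
\end{lemma}

\begin{pf}
If $F$ is $\mu$-stable, so is $F_X$. Let $F=\cO^2$, and let $L\subset F_X$
have rank one. Then $c_1(L)\le0$. If $c_1(L)=0$, then $L=I_Y\cdot v$ for a
finite scheme $Y$ and a non-zero $v\in\CC^2$. At most one of the $n$ linear
forms kills $v$, so $Y$ contains at least $n-1$ points. Hence
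$\chi(L)\le2-n\le\chi(F_X)/2$, and $F_X$ is semistable.

Let $0\to\mathcal A\stackrel{a}{\to}\mathcal B\to\cG\to0$ be a locally free
resolution of a family of class $u$. The complex
$Rp_*(\cO_x\otimes^L\cG)[-1]$ is the restriction of $a$ to $T\times\{x\}$,
placed in degrees $0$ and $1$. Since $\det a$ is the equation of the support,
the determinant of this complex is the section $H_x$ of $\pi^*\cO(1)$. Now
apply multiplicativity to $c=2[\cO]-n[\cO_x]$ and to the triangle
$\cO_X[-1]\to F_X\to F$.
\end{pf}

From now on $d\le3$, and we fix one bundle $F_0\in U_2$.

\section{The moduli spaces $\rM_{d\gu}$}\label{curves}

\begin{prop}\label{side}
For $n\ge0$,
$$\rH^0(\rM_{d\gu},\Th(n))=
\begin{cases}
\theta^2R_n&\text{if }d=1,2,\\
\theta^2R_n\oplus\sigma_{F_0}R_{n-2}&\text{if }d=3.
\end{cases}$$
\end{prop}

Both cases rest on the following lemma.

\begin{lemma}\label{descend}
The section $\theta$ does not vanish identically on any fibre of $\pi$. If
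$\tau$ is a section of $\Th(n)$ such that $\tau/\theta^2$ is constant on the
fibre over each smooth curve, then $\tau\in\theta^2R_n$.
\end{lemma}

\begin{pf}
Write a curve $C\in C_d$ as a sum of integral curves, repetitions allowed. On
the normalization of each, choose a line bundle with $h^0=h^1=0$. The direct
sum $G$ of their direct images has schematic support $C$ and no cohomology. It
is semistable, because its subsheaves have $h^0=0$ and so $\chi\le0$. Thus
$\pi(G)=C$ and $\theta(G)\ne0$.

Let $\tau\neq0$ be as stated. Since $\rM_u$ is integral and the characteristic
is zero, $\tau/\theta^2$ is the pull-back of a rational section $P/Q$ of
$\cO(n)$, where $P$ and $Q$ are coprime forms. Evaluating
$P\theta^2=Q\tau$ at the sheaves $G$ above shows that $P$ vanishes wherever
$Q$ does. So $Q$ is constant.
\end{pf}

\subsection{The cases $d=1,2$}

The fibre of $\pi$ over a smooth curve is a single point, so Lemma
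\ref{descend} applies to every section.\hfill$\Box$

\subsection{The case $d=3$}

For any cubic $C$ the sheaf $\cO_C$ is stable: its proper pure quotients are
structure sheaves of lines or conics, which have $\chi=1$. So $C\mapsto\cO_C$
is a section $\iota:C_3\to\rM_{3\gu}$ of $\pi$, and $\iota^*\theta=0$.

We have $\chi(F_0)=0$, and $h^0(F_0)=h^2(F_0)=0$ by stability. As
$F_0\simeq F_0^*$, Serre duality gives $h^1(F_0(-3))=h^1(F_0)=0$. Hence
$h^0(F_0|_C)=0$, that is,
\begin{equation}\label{nonzero}
\sigma_{F_0}(\cO_C)\ne0\quad\text{for every cubic }C.
\end{equation}
Given a section $\tau$ of $\Th(n)$, there is therefore a unique
$P\in R_{n-2}$ such that $\tau'=\tau-\sigma_{F_0}P$ vanishes along $\iota$,
namely $P=\iota^*\tau/\iota^*\sigma_{F_0}$.

Let $C$ be smooth and $y_0\in C$. The fibre over $C$ consists of the sheaves
$\cO_C(y-y_0)$, $y\in C$. On this family $\theta$ is the evaluation map
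$\rH^0(\cO_C(y))\to\cO_C(y)|_{y_0}$. Its only zero is at $y=y_0$, and it is
simple. Since $\tau'$ vanishes there, $\tau'/\theta^2$ has at most one simple
pole on the elliptic curve $C$, and so it is constant. By Lemma
\ref{descend}, $\tau'\in\theta^2R_n$. This proves Proposition
\ref{side}.\hfill$\Box$

\section{Injectivity of the morphism $\SD$}\label{inj}

If $n=0$, then $\rM_c$ is a point and $\sigma=\theta^2$ is a basis of
$\rH^0(\rM_u,\Th)$, so Theorem \ref{main} holds. From now on $n\ge2$.

\begin{prop}\label{injective}
The map $\SD$ is injective.
\end{prop}

\begin{pf}
A linear form in the kernel vanishes on $\sigma_F$ for every $F\in\rM_c$.
Taking modifications of $\cO^2$ and of $F_0$, we see from (\ref{product}) that
it vanishes on
$$\theta^2H_{x_1}\cdots H_{x_n}\qquad\text{and}\qquad
\sigma_{F_0}H_{x_1}\cdots H_{x_{n-2}}$$
for distinct points $x_i$, and by continuity for all $x_i$. The powers
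$H_x=x^d$ span $R_1$, so these sections span $\rH^0(\rM_u,\cD_c)$ by
Proposition \ref{side}.
\end{pf}

\section{Proof of Theorem \ref{main} and Proposition \ref{rep}}\label{upper}

\subsection{Polynomials attached to a section}

In degree one, $\sigma$ is a section $\beta$ of $\cD\otimes\rS^nV$ on $\rM_n$.
Its value at $F$ is the equation of the curve of jumping lines of $F$, and is
non-zero by (B). For a generator $e$ of the fibre of $\cD$ at $F$, write
$\beta(F)=e\otimes b$. We call $b\in\rS^nV$ a {\it jumping form} of $F$. It is
unique up to a scalar, and it determines $e$.

Let $s\in\rH^0(\rM_n,\cD^{\otimes d})$. Define a number $s(F,b)$ by
$s(F)=s(F,b)\,e^{\otimes d}$. This is a regular function of the pair $(F,b)$,
homogeneous of degree $d$ in $b$. Fix a norm on $\rS^nV$.

\begin{lemma}\label{compact}
i) There is a constant $K$ such that $|s(F,b)|\le K\|b\|^d$ for all $(F,b)$.

ii) The number $s(F,b)$ is constant on any connected family of semistable
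sheaves with the same jumping form $b$.
\end{lemma}

\begin{pf}
The ratio $|s(F,b)|/\|b\|^d$ is a continuous function on the compact space
$\rM_n$, which gives i). The points with jumping form $b$ make up a closed
subset of $\rM_n$. The regular function $s(\cdot,b)$ is locally constant on
this projective set, which gives ii).
\end{pf}

Let $F\in U_j$, $2\le j\le n$, have jumping form $b\in\rS^jV$, or let
$F=\cO^2$, $j=0$, $b=1$. By (\ref{product}) in degree one, every modification
of $F$ along $X=\{x_1,\dots,x_{n-j}\}$ has jumping form $bx_1\cdots x_{n-j}$.
So by Lemma \ref{compact} ii) the number
$$s_{F,b}(x_1,\dots,x_{n-j})=s(F_X,\;bx_1\cdots x_{n-j})$$
does not depend on the surjection $F\to\cO_X$. It is regular in $(F,b)$ and in
the $x_i$, because the surjection can be chosen locally in families. It is
symmetric in the $x_i$, and homogeneous of degree $d$ in each of them. The
tuples that do not define distinct points have codimension at least $2$ in
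$V^{n-j}$. Hence $s_{F,b}$ extends to a polynomial:
$$s_{F,b}\in\rS^{n-j}(\rS^dE).$$
Changing $b$ only rescales it, and we write $s_F$ when the scale does not
matter.

\begin{prop}\label{key}
Suppose that $s_{\cO^2}=0$. If $d=3$, suppose also that $s_{F_0}=0$. Then
$s=0$.
\end{prop}

The proposition follows from the next two lemmas. Together they give $s_F=0$
for all $F\in U_n$, which says that $s$ vanishes on the dense open set $U_n$.

\begin{lemma}\label{base}
Under the hypotheses of Proposition \ref{key}, $s_F=0$ for all $F\in U_2$.
\end{lemma}

\begin{lemma}\label{step}
Let $3\le j\le n$. If $s_F=0$ for all $F\in U_{j-1}$, then $s_F=0$ for all
$F\in U_j$.
\end{lemma}

\subsection{The case $c_2=2$}

\begin{pf}[Proof of Lemma \ref{base}]
Fix a set $X=\{x_3,\dots,x_n\}$ of distinct points. By (B), each
non-degenerate $q\in\rS^2V$ is a jumping form of a unique bundle $F(q)\in U_2$.
Put
$$f(q)=s_{F(q),q}(x_3,\dots,x_n).$$
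This function is regular where $\det q\ne0$ and homogeneous of degree $d$. By
Lemma \ref{compact} i) it is bounded near each point of $\{\det q=0\}$. So $f$
is a form of degree $d$ on $\rS^2V$.

Let $x_1,x_2$ be distinct points outside $X$, and put
$J=I_{x_1}\oplus I_{x_2}$. This sheaf has jumping form $x_1x_2$. It is the
cokernel of an injective map $\cO(-2)^2\to\cO(-1)^4$. A general such map has
rank $2$ at every point, and its cokernel has no sections. So $J$ is the limit
of a flat family of bundles $J_\varepsilon\in U_2$, with jumping forms
$q_\varepsilon\to x_1x_2$. Choose a modification of $\cO^2$ along
$\{x_1,\dots,x_n\}$. Its first two linear forms are independent, so it is the
kernel of a surjection $J\to\cO_X$. The family is locally free near $X$, so
this surjection extends to $J_\varepsilon$ for small $\varepsilon$. The kernels
form a flat family of semistable sheaves, and continuity gives
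$$f(x_1x_2)=\lim f(q_\varepsilon)=s_{\cO^2,1}(x_1,\dots,x_n)=0.$$

These products $x_1x_2$ are dense in $\{\det q=0\}$, so the irreducible cubic
form $\det q$ divides $f$. If $d\le2$, this forces $f=0$. If $d=3$, then $f$
is a scalar multiple of $\det q$. It vanishes at a jumping form of $F_0$,
which is non-degenerate, so again $f=0$.
\end{pf}

\subsection{The induction on $c_2$}

\begin{pf}[Proof of Lemma \ref{step}]
Choose $k\ge1$ with $k(k+1)\le j<(k+1)(k+2)$, and put $m=j+k^2$. (For $j\le5$
this means $k=1$ and $m=j+1$.) The choice of $k$ gives
\begin{equation}\label{num1}
h^0(\cO(2k-3))=2k^2-3k+1\le m-2,\qquad m\le 2k^2+3k+1=h^0(\cO(2k)).
\end{equation}
The inequality $m\ge k^2+3$ gives
\begin{equation}\label{num2}
h^0(\cO(k))\le m-1,\qquad 3k<m.
\end{equation}
Fix a set $X$ of $n-j$ distinct points. Let $Z$ be a general set of $m$ points.
Precisely, $Z$ is disjoint from $X$, and for each subset of $Z$ the evaluation
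map on forms of each degree $\le2k$ has maximal rank.

\medskip\noindent{\it The family.} Consider the extensions
$$0\to\cO(-k)\to F_t\to I_Z(k)\to0,\qquad
t\in T_Z=\mathrm{Ext}^1(I_Z(k),\cO(-k)).$$
They have $c_1=0$ and $c_2=j$. By Serre duality $T_Z=\rH^1(I_Z(2k-3))^*$. This
is the space of linear relations $(t_z)_{z\in Z}$ among the evaluations of
forms of degree $2k-3$ at the points of $Z$; for $k=1$ it is all of $\CC^m$.
The coordinate $t_z$ is the local extension class at $z$, so $F_t$ is locally
free at $z$ exactly when $t_z\neq0$ (Serre's construction,
\cite[\S5.1]{HL}). For $Z'\subset Z$, pulling back along $I_Z\subset I_{Z'}$
identifies $T_{Z'}$ with the relations supported on $Z'$. By (\ref{num1}),
$$\dim T_{Z'}=|Z'|-(2k^2-3k+1)\qquad\text{when }|Z'|\ge m-2.$$
So the equations $t_z=0$ define $m$ distinct hyperplanes in the projective
space $\PP(T_Z)$ of lines in $T_Z$. Let $W\subset\PP(T_Z)$ be the complement
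of their pairwise intersections.

Let $N_t\subset F_t$ be the inverse image of $I_{Z\cup X}(k)$. For $[t]\in W$
there are two cases.
\begin{itemize}
\item No $t_z$ vanishes. Then $F_t$ is locally free, and it has no sections by
(\ref{num2}). So $F_t\in U_j$, and $N_t$ is a modification of $F_t$ along $X$.
\item Exactly one $t_z$ vanishes. Then $t$ comes from a locally free extension
$F'$ of $I_{Z\setminus\{z\}}(k)$ by $\cO(-k)$, which has no sections by
(\ref{num2}). So $F'\in U_{j-1}$, and $N_t$ is a modification of $F'$ along
$X\cup\{z\}$. By hypothesis, $s$ vanishes at $N_t$.
\end{itemize}

\noindent{\it The section vanishes on the family.} The sheaves $N_t$ are the
fibres of the flat family $\mathcal N$ on $\PP(T_Z)\times\pp$ obtained from the
universal extension:
$$0\to\cO(1)\boxtimes\cO(-k)\to\mathcal N\to\cO\boxtimes I_{Z\cup X}(k)\to0.$$
By Lemma \ref{modif} it defines a morphism $W\to\rM_n$. The right-hand term is
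a constant family and $\chi(\cO_\ell(-k-1))=-k$, so $\cD$ pulls back to
$\cO(k)$. The complement of $W$ has codimension at least $2$, so $s$ pulls
back to a form of degree $kd$ on $\PP(T_Z)$. This form vanishes on $m$ distinct
hyperplanes, and $kd\le3k<m$. It is therefore zero. Thus $s_{F_t}$ vanishes at
$X$ for every locally free $F_t$.

\medskip\noindent{\it The bundles $F_t$ are dense in $U_j$.} The pairs
$(Z,[t])$ with all $t_z\ne0$ form a variety of dimension
$2m+\dim T_Z-1=3m-2k^2+3k-2$. A pair is determined by the bundle $F_t$ and a
section of $F_t(k)$ up to a scalar. So the fibres of $(Z,[t])\mapsto F_t$ have
dimension at most
$$h^0(F_t(k))-1=h^0(I_Z(2k))=2k^2+3k+1-m,$$
by (\ref{num1}). The image has dimension at least $4m-4k^2-3=4j-3$, so it is
dense in $U_j$ by (A). By continuity $s_F$ vanishes at $X$ for all $F\in U_j$.
As $X$ was arbitrary, $s_F=0$.
\end{pf}

\subsection{Conclusion}

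Fix a jumping form of $F_0$. By Proposition \ref{key}, the linear maps
\begin{align*}
\rH^0(\rM_c,\cD^{\otimes d})&\to\rS^n(\rS^dE),
 & s&\mapsto s_{\cO^2} &&(d=1,2),\\
\rH^0(\rM_c,\cD^{\otimes 3})&\to\rS^n(\rS^3E)\oplus\rS^{n-2}(\rS^3E),
 & s&\mapsto(s_{\cO^2},s_{F_0}) &&(d=3)
\end{align*}
are injective. Since $\rS^i(\rS^dE)=R_i^*$, Proposition \ref{side} shows that
their targets have dimension $h^0(\rM_u,\cD_c)$. Hence
$h^0(\rM_c,\cD^{\otimes d})\le h^0(\rM_u,\cD_c)$. The map $\SD$ is injective by
Proposition \ref{injective}, so it is an isomorphism. This proves Theorem
\ref{main}.\hfill$\Box$

\medskip
Finally, multiplication by $\theta^2$ is $\SL(3)$-equivariant. For $d=3$,
restriction along $\iota$ identifies its cokernel with the space of sections
of $\iota^*\Th(n)$, a line bundle isomorphic to $\cO(n-2)$ by (\ref{nonzero}).
A line bundle on $C_3$ has only one $\SL(3)$-linearization, so this cokernel
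is $R_{n-2}$ as a representation. Proposition \ref{rep} now follows from
Theorem \ref{main} by complete reducibility and duality.\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{Abe} T. Abe, {\it Deformation of rank 2 quasi-bundles and some
strange dualities for rational surfaces}, Duke Math. J. 155 (2010), 577--620.

\bibitem{B1} W. Barth, {\it Some properties of stable rank-2 vector bundles on
$\PP_n$}, Math. Ann. 226 (1977), 125--150.

\bibitem{B2} W. Barth, {\it Moduli of vector bundles on the projective plane},
Invent. Math. 42 (1977), 63--91.

\bibitem{CHW} I. Coskun, J. Huizenga, M. Woolf, {\it The effective cone of the
moduli space of sheaves on the plane}, arXiv:1401.1613.

\bibitem{D1} G. Danila, {\it Sections du fibr\'e d\'eterminant sur l'espace de
modules des faisceaux semi-stables de rang 2 sur le plan projectif},
arXiv:math/9904003.

\bibitem{D2} G. Danila, {\it R\'esultats sur la conjecture de dualit\'e
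\'etrange sur le plan projectif}, arXiv:math/0004068.

\bibitem{ELS} G. Ellingsrud, J. Le Potier, S. A. Str{\o}mme, {\it Some
Donaldson invariants of $\CC\PP^2$}, arXiv:alg-geom/9504007.

\bibitem{GY} L. G\"ottsche, Y. Yuan, {\it Generating functions for
$K$-theoretic Donaldson invariants and Le Potier's strange duality},
arXiv:1512.06648.

\bibitem{HL} D. Huybrechts, M. Lehn, {\it The geometry of moduli spaces of
sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem{KM} F. Knudsen, D. Mumford, {\it The projectivity of the moduli space
of stable curves I: preliminaries on ``det'' and ``Div''}, Math. Scand. 39
(1976), 19--55.

\bibitem{LP1} J. Le Potier, {\it Faisceaux semi-stables de dimension 1 sur le
plan projectif}, Rev. Roumaine Math. Pures Appl. 38 (1993), 635--678.

\bibitem{LP2} J. Le Potier, {\it Lectures on vector bundles}, Cambridge
University Press, 1997.

\bibitem{Li} J. Li, {\it Algebraic geometric interpretation of Donaldson's
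polynomial invariants}, J. Differential Geom. 37 (1993), 417--466.

\bibitem{Y} Y. Yuan, {\it Strange duality on $\PP^2$ via quiver
representations}, arXiv:1807.09172.

\end{thebibliography}
\end{document}
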